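\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ni}{\mathcal N}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Fi}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\di}{\mathrm d}
\newcommand{\osc}{\operatorname{osc}}

\title{A short proof of the universality of the Brownian net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun, Swart and Yu proved that weakly branching, coalescing random walks on $\Z$,
whose paths may cross, converge to the Brownian net if the increments have a
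finite moment of some order greater than three. We give a short proof of their
theorem under the same hypotheses. Its main tool is a renewal inequality for the
descendants of one site that are not descendants of another. Tightness follows
by Kolmogorov chaining. The limit is identified by means of greedy paths, which
take over the role that leftmost and rightmost paths play in non-crossing models.
\end{abstract}

\noindent\emph{MSC 2020.} Primary 82C22; secondary 60K35, 60F17.\\
\emph{Keywords.} Brownian net, branching-coalescing random walks, crossing paths,
renewal inequality.

\tableofcontents

\section{Introduction and main result}

The Brownian web describes coalescing Brownian motions issued from all points of
the space-time plane. It goes back to Arratia \cite{Arr79} and to T\'oth and
Werner \cite{TW98}. Fontes, Isopi, Newman and Ravishankar \cite{FINR04} realised
it as a random compact set of paths. The Brownian net, in which the paths also
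branch, was constructed by Sun and Swart \cite{SS08} and by Newman, Ravishankar
and Schertzer \cite{NRS10}. Both objects are surveyed in \cite{SSS17}.

Most convergence theorems for the net concern models in which paths cannot pass
each other without meeting. They cover simple random walks \cite{SS08},
genealogies in a spatial $\Lambda$-Fleming--Viot process \cite{EFS17}, and a
drainage network with branching, for which Ravishankar and Saha \cite{RS26}
recently completed the analysis begun in \cite{SVZ22}. Random walks with general
increments do not have this property. Without branching, they were shown to
converge to the web in \cite{NRS05} under a fifth moment, and in \cite{BMSV06}
under a moment of any order above three; the latter paper also shows that the
exponent three cannot be lowered. With branching, convergence to the net is a
theorem of Sun, Swart and Yu \cite{SSY24}. Theirs is the only proof we know of,
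and the purpose of this paper is to give a simpler one.

\subsection{Model and main result}

Let $a$ be the step distribution of an irreducible aperiodic random walk on $\Z$
such that
\begin{equation}\label{ass}
\sum_x x\,a(x)=0\qquad\text{and}\qquad
\sum_x|x|^\gamma a(x)<\infty\quad\text{for some }\gamma>3 .
\end{equation}
We may and do take $\gamma<4$, and we put $\vs^2:=\sum_x x^2a(x)$.

Fix $\eps\in(0,1)$. Independently for each $(x,n)\in\Z^2$, draw a \emph{primary}
arrow from $(x,n)$ to $(x+\omega,n+1)$, where $\omega$ has law $a$. With
probability $\eps$, draw in addition a \emph{secondary} arrow from $(x,n)$, with
an independent increment of law $a$. The \emph{discrete net} $N_\eps$ consists of
all linearly interpolated paths that start at a lattice point and follow arrows
of either kind. This is the model of \cite{SSY24}. A path that uses only primary
arrows is called a \emph{web path}. Web paths are coalescing random walks.

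Let $S_\eps(x,t):=(\eps x,\vs^2\eps^2t)$. This map acts on paths through their
graphs. We identify $S_\eps N_\eps$ with its closure, which is a random element
of the space $\Hi$ of compact sets of paths (Section~\ref{S:space}).

\begin{theorem}[Convergence to the Brownian net, \cite{SSY24}]\label{T:main}
As $\eps\downarrow0$, the $\Hi$-valued random variables $S_\eps N_\eps$ converge
in law to the standard Brownian net.
\end{theorem}

\subsection{Proof strategy}

\subsubsection{Previous results}

For simple random walks, \cite{SS08} uses the leftmost and rightmost paths of the
discrete net. They converge to left-right coalescing Brownian motions, from which
the Brownian net is obtained by hopping, and they confine all other paths. When
paths can cross, such extremal paths need not exist.

The proof in \cite{SSY24} therefore takes another route. Its lower bound goes
through convergence to a pair of sticky Brownian webs, which relies on
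\cite{NRS05,BMSV06}, and through a construction of the net from such a pair. Its
upper bound uses an auxiliary Bernoulli net with a product invariant law, and a
density estimate obtained by Skorohod embedding of a martingale for the dual
process. Its tightness proof combines tail bounds for the number of relevant
branching points with a multiscale density reduction modelled on \cite{BMSV06}.

\subsubsection{The present proof}

We use none of these constructions. Let $\xi^x_n$ be the set of descendants at
time $n$ of $(x,0)$. If we sort these descendants by the last point of the web
path of $(x,0)$ from which they can be reached, we find a renewal inequality. It
shows that on the diffusive time scale
\begin{equation}\label{lipintro}
\E|\xi^x_n\setminus\xi^y_n|\le C|x-y|/\sqrt n .
\end{equation}
The same decomposition bounds the displacement of the descendants, and shows that
the rightmost one has mean close to $\vs^2\eps n$.

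\medskip\noindent\textbf{Lower bound.}
Cut time into blocks of length $\eps^{-3/2}$. A \emph{greedy} path moves, in each
block, to the rightmost (or, in each block, to the leftmost) descendant of its
current position. Greedy paths belong to $N_\eps$, and at the ends of blocks they
are random walks. They converge to left-right coalescing Brownian motions, so the
original hopping construction of \cite{SS08} applies.

\medskip\noindent\textbf{Upper bound.}
Run the descendants of a site for a short macroscopic time $h$, and then discard
all of them except the positions of the two greedy paths. By \eqref{lipintro},
this changes the set of descendants at a fixed later time with probability
$O(h^{7/6})$. We can therefore afford to do it in each of $O(1/h)$ consecutive
intervals, as in a Lindeberg replacement argument. What remains is obtained by
hopping between greedy paths.

\medskip\noindent\textbf{Tightness.}
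By \eqref{lipintro}, the sites occupied by paths of age $n$ have density
$O(n^{-1/2})$. A union bound over these sites on each dyadic scale gives the
modulus of continuity.

\medskip
Several ideas are borrowed. That a branching matters only if the two branches
stay apart, at a cost $\eps/\sqrt n$, underlies the relevant branching points of
\cite{SSY24}; the renewal inequality is a first moment form of this principle.
The potential kernel is also used in \cite{SSY24}, to compute a stickiness
parameter. Trading density against displacement on dyadic scales is the idea of
\cite{BMSV06}. The Appendix combines an occupation time argument of Howitt and
Warren \cite{HW09} with a time change from \cite{SS08}.

No result of \cite{SSY24}, and no convergence theorem for webs or nets, is used.
We quote only the description of the Brownian net in Section~\ref{S:back}, the
hitting estimate \eqref{hit} for one pair of random walks, and classical results
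on martingales and weak convergence.

\subsection{Outline}

Section~\ref{S:back} contains the definitions, and Section~\ref{S:desc} the
estimates on descendants. Sections~\ref{S:low} and~\ref{S:up} identify the
subsequential limits of $S_\eps N_\eps$. Section~\ref{S:tight}, which does not
depend on those two sections, proves tightness. The Appendix proves a martingale
characterization of left-right coalescing Brownian motions. Constants $C$ may
change from line to line. They depend only on $a$, $\gamma$ and the macroscopic
times fixed in the statement at hand.

\section{Background}\label{S:back}

\subsection{Space of compact sets of paths}\label{S:space}

We use the topology of \cite{FINR04}, in the form given in \cite{SS08}. A path
$\pi$ has a starting time $\sigma_\pi\in[-\infty,\infty]$ and is a continuous map
from $[\sigma_\pi,\infty]\cap\R$ to $[-\infty,\infty]$. At infinite times it is
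given the conventional value $*$. The set $\Pi$ of paths is a Polish space under
the metric
\[
d(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee
\sup_{t\ge\sigma_\pi\wedge\sigma_{\pi'}}
\frac{|\tanh\pi(t\vee\sigma_\pi)-\tanh\pi'(t\vee\sigma_{\pi'})|}{1+|t|}.
\]
So is the set $\Hi$ of its compact subsets, under the Hausdorff metric. For
$K\subset\Pi$, let
\[
\osc_{T,\delta}(K):=\sup\big\{|\tanh\pi(t)-\tanh\pi(s)|:\ \pi\in K,\
\sigma_\pi\vee(-T)\le s\le t\le T,\ t-s\le\delta\big\}.
\]
By the Arzel\`a--Ascoli theorem, $K$ is precompact if and only if
$\osc_{T,\delta}(K)\to0$ as $\delta\downarrow0$ for every $T$. This holds almost
surely for $S_\eps N_\eps$: since $a$ has a first moment, only finitely many
arrows meet any bounded region. For the same reason as in the classical case, a
sequence $(K_n)$ of $\Hi$-valued random variables is tight if
\begin{equation}\label{crit}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\E[\osc_{T,\delta}(K_n)]=0
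\qquad\text{for every }T .
\end{equation}

\subsection{Left-right coalescing Brownian motions}\label{S:lr}

We recall the definition from \cite[Sections 2.1--2.2]{SS08}. There are finitely
many \emph{left} paths, with drift $-1$, and \emph{right} paths, with drift $+1$,
starting from given points of $\R^2$. List the paths that are present from left
to right. In doing so, identify coinciding paths of the same type, and put a left
path before a right path at the same position. A left path $l$ that is followed
immediately by a right path $r$ forms a group with it. Each remaining path is a
group by itself. The groups evolve independently. A single path is a Brownian
motion with its drift, and a pair is the unique weak solution of
\begin{equation}\label{sde}
\begin{aligned}
\di l&=1_{\{l\ne r\}}\di B^{\rm l}+1_{\{l=r\}}\di B^{\rm s}-\di t,\\
\di r&=1_{\{l\ne r\}}\di B^{\rm r}+1_{\{l=r\}}\di B^{\rm s}+\di t,
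\end{aligned}
\qquad l\le r,
\end{equation}
with independent Brownian motions $B^{\rm l},B^{\rm r},B^{\rm s}$. When two groups
meet or a new path starts, the groups are formed anew. Each meeting of groups is
either a coalescence or a right path overtaking a left path, so there are
finitely many stages. A countable family of paths is called left-right coalescing
Brownian motions if each finite subfamily has the law just described.

The following reformulation is proved in the Appendix.

\begin{proposition}[Martingale characterization]\label{P:mart}
Let $p_i$ be countably many continuous processes with deterministic starting
points, and let $c_i\in\{-1,+1\}$. Suppose that
\begin{itemize}
\item[(i)] the $p_i(t)-c_it$ are standard Brownian motions in a common filtration;
\item[(ii)] the bracket $\langle p_i,p_j\rangle$ is constant on every interval on
which $p_i\ne p_j$;
\item[(iii)] from the first meeting of $p_i$ and $p_j$ onwards, $p_i=p_j$ if
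$c_i=c_j$, and $p_i\le p_j$ if $c_i<c_j$.
\end{itemize}
Then the $p_i$ are left-right coalescing Brownian motions with drifts $c_i$.
\end{proposition}

\subsection{The Brownian net}

An \emph{intersection time} of $\pi$ and $\pi'$ is a finite time
$t>\sigma_\pi\vee\sigma_{\pi'}$ with $\pi(t)=\pi'(t)$. Let $\pi_0,\dots,\pi_k$ be
paths and let $t_1<\dots<t_k$, where $t_j$ is an intersection time of $\pi_{j-1}$
and $\pi_j$. The path that starts as $\pi_0$ and changes to $\pi_j$ at time $t_j$,
for $j=1,\dots,k$, is said to be obtained by \emph{hopping}.

\begin{theorem}[{\cite[Theorem 1.3, Propositions 1.4 and 1.13]{SS08}}]\label{T:SS}
Take left-right coalescing Brownian motions with one left and one right path from
each point of $\Q^2$. Let $\Ni$ be the closure of the set of paths obtained from
them by hopping. Then:
\begin{itemize}
\item[(i)] $\Ni$ is a standard Brownian net.
\item[(ii)] Let $\Ni_s:=\{\pi\in\Ni:\sigma_\pi=s\}$. Almost surely, for all $s$,
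a path with starting time $s$ belongs to $\Ni$ if its graph is contained in the
union of the graphs of the paths in $\Ni_s$.
\end{itemize}
\end{theorem}

\section{Estimates on descendants}\label{S:desc}

For integers $s\le n$ and $A\subset\Z$, let $\xi_{s,n}(A)$ be the set of sites
that can be reached at time $n$ along arrows from $A\times\{s\}$. We call them
the \emph{descendants} of $A\times\{s\}$ at time $n$. Write
\[
\xi^x_n:=\xi_{0,n}(x),\qquad \xi_n:=\xi^0_n,\qquad
M_n:=\max\{|y|:y\in\xi_s,\ 0\le s\le n\}.
\]
Let $\Fi_s$ be generated by the arrows that start before time $s$. The map
$\xi_{s,n}$ is independent of $\Fi_s$.

\subsection{Two web paths}

Let $w,w'$ be the web paths from $(x,0)$ and $(y,0)$. Until they meet, they are
independent random walks. By \cite[Lemma 2.2]{NRS05},
\begin{equation}\label{hit}
\P(w_n\ne w'_n)\le C|x-y|/\sqrt{n+1}\qquad(n\ge0).
\end{equation}
A \emph{fork} is a pair $(Y,Y')$ with $Y_0=Y'_0=0$ that makes two independent
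first steps of law $a$ and then follows web paths. When discussing a fork, we
include the first steps in $\Fi_1$. Put
\[
\tau:=\inf\{k\ge1:Y_k=Y'_k\},\qquad
\Xi_k:=\xi_{1,k}(Y_1),\qquad \Xi'_k:=\xi_{1,k}(Y'_1).
\]

\begin{lemma}[Random walk estimates]\label{L:rw}
For all $k\ge1$,
\begin{gather}
\P(\tau>k)\le Ck^{-1/2},\qquad
\E\big[|Y_k|^\gamma;\tau>k\big]\le Ck^{(\gamma-1)/2},\label{fork}\\
\E(Y_k-Y'_k)^+=\vs^2+O(k^{-1/2}),\qquad
\E(w_k-w'_k)^+\le(x-y)^++C.\label{pos}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is \eqref{hit}, averaged over the first steps. Rosenthal's
inequality for martingales \cite[Theorem 21.1]{Bur73}, applied to the stopped
walk, gives
\[
\E|Y_{k\wedge\tau}|^\gamma\le C\,\E(k\wedge\tau)^{\gamma/2}
\le Ck^{\gamma/2-1}\,\E(k\wedge\tau)\le Ck^{(\gamma-1)/2}.
\]

For \eqref{pos}, let $\Delta:=Y_1-Y'_1$ and
$\varphi(\theta):=\E\cos(\theta\Delta)$. By irreducibility and aperiodicity,
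$\varphi(\theta)<1$ for $0<|\theta|\le\pi$. By \eqref{ass},
$1-\varphi(\theta)=\vs^2\theta^2+O(|\theta|^\gamma)$. Compare the normalised
potential kernel $g$ of $\Delta$ with Fej\'er's formula for $|x|$:
\[
g(x):=\frac{2\vs^2}{2\pi}\int_{-\pi}^{\pi}
\frac{1-\cos x\theta}{1-\varphi(\theta)}\,\di\theta,\qquad
|x|=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos x\theta}{1-\cos\theta}\,\di\theta .
\]
Since $2\vs^2/(1-\varphi(\theta))-1/(1-\cos\theta)=O(|\theta|^{\gamma-4})$ is
integrable,
\begin{equation}\label{g}
\big|g(x)-|x|\big|\le C\,1_{\{x\ne0\}} .
\end{equation}
Since $\E\cos((x+\Delta)\theta)=\varphi(\theta)\cos x\theta$, we also have
$\E g(x+\Delta)=g(x)+2\vs^21_{\{x=0\}}$. The difference of two web paths is a walk
with step $\Delta$ that is absorbed at $0$. Hence
\[
\E g(w_k-w'_k)=g(x-y),\qquad \E g(Y_k-Y'_k)=\E g(\Delta)=2\vs^2 .
\]
Now \eqref{pos} follows from \eqref{g}, the identity $u^+=(|u|+u)/2$, and the
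fact that the steps have mean zero.
\end{proof}

\subsection{Decomposition along a web path}

Fix a terminal time $n$, and let $w$ be the web path from $(x,0)$. As $s$ runs
from $0$ to $n$, the sets $\xi_{s,n}(w_s)$ decrease from $\xi^x_n$ to $\{w_n\}$.
For $s<n$, put
\[
B_s:=\xi_{s,n}(w_s)\setminus\xi_{s+1,n}(w_{s+1}),\qquad
J_s:=\max\xi_{s,n}(w_s)-\max\xi_{s+1,n}(w_{s+1})\ge0 .
\]
Then
\begin{equation}\label{dec}
\xi^x_n=\{w_n\}\sqcup B_0\sqcup\dots\sqcup B_{n-1},\qquad
\max\xi^x_n=w_n+J_0+\dots+J_{n-1}.
\end{equation}
Let $w'$ be the web path from $(y,0)$. Once $w$ and $w'$ have met, they have the
same $B_s$ and $J_s$. Therefore
\begin{equation}\label{diff}
\xi^x_n\setminus\xi^y_n\ \subset\ \big(\{w_n\}\setminus\{w'_n\}\big)\ \cup
\bigcup_{s<n:\ w_s\ne w'_s}B_s .
\end{equation}
The same relations hold for web paths started at time $1$, and in particular for
the two arms of a fork.

If there is no secondary arrow at $(w_s,s)$, then $B_s=\emptyset$ and $J_s=0$. If
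there is one, then the two arrows start a fork. Thus, given $\Fi_s$, the pair
$(B_s-w_s,J_s)$ equals $(\emptyset,0)$ with probability $1-\eps$, and with
probability $\eps$ it is a copy of
\begin{equation}\label{law}
\big(\Xi_{n-s}\setminus\Xi'_{n-s},\ (\max\Xi_{n-s}-\max\Xi'_{n-s})^+\big).
\end{equation}

\subsection{The renewal inequality and its consequences}

\begin{proposition}[Number and spread of descendants]\label{P:desc}
For each $T$ there is a $C$ such that, for $1\le n\le T\eps^{-2}$ and $x,y\in\Z$,
\begin{gather}
\E|\xi^x_n\setminus\xi^y_n|\le C|x-y|/\sqrt n,\label{lip}\\
\P\big(0\in\xi_{0,n}(\Z)\big)\le C/\sqrt n,\label{dens}\\
\E M_n^\gamma\le Cn^{\gamma/2},\label{mom}\\
\P(|\xi_n|\ge2)\le\E|\xi_n|-1\le C\eps\sqrt n,\label{two}\\
\P(|\xi_n|\ge3)\le C\eps^2n.\label{three}
\end{gather}
\end{proposition}

\begin{proof}
Let $\psi(y):=(1+|y|/\sqrt n)^\gamma$, so that $\psi\ge1$ and
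$\psi(y+y')\le\psi(y)\psi(y')$. For $1\le k\le n$, define
\[
b_k:=\E\sum_{y\in\Xi_k\setminus\Xi'_k}\psi(y).
\]
By \eqref{fork}, $\E[\psi(Y_s);\tau>s]\le Cs^{-1/2}$ for $1\le s\le n$. Apply
\eqref{diff} to the fork, with terminal time $k$, and use \eqref{law}. This gives
the renewal inequality
\begin{equation}\label{ren}
b_k\le\E[\psi(Y_k);\tau>k]+\sum_{s=1}^{k-1}\E[\psi(Y_s);\tau>s]\,\eps b_{k-s}
\le\frac C{\sqrt k}+C\eps\sum_{s=1}^{k-1}\frac{b_{k-s}}{\sqrt s}.
\end{equation}
We shall repeatedly use the bounds $\sum_{s=1}^{k-1}(s(k-s))^{-1/2}\le C$ and
$\eps\le\sqrt{T/k}$. Inserting \eqref{ren} into itself gives
$b_k\le Ck^{-1/2}+C\eps^2\sum_{j<k}b_j$. By Gronwall's lemma,
$\sum_{j\le k}b_j\le C\sqrt k$, and hence
\begin{equation}\label{bk}
b_k\le C/\sqrt k\qquad(1\le k\le n).
\end{equation}

\emph{Proof of \eqref{lip}.} By \eqref{diff}, \eqref{law}, \eqref{hit} and
\eqref{bk},
\[
\E|\xi^x_n\setminus\xi^y_n|\le\P(w_n\ne w'_n)
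+\sum_{s<n}\P(w_s\ne w'_s)\,\eps b_{n-s}\le C|x-y|\,(n^{-1/2}+\eps).
\]

\emph{Proof of \eqref{two}.} By \eqref{dec},
$\E|\xi_n|-1\le\eps\sum_{k\le n}b_k\le C\eps\sqrt n$.

\emph{Proof of \eqref{dens}.} By translation invariance, the set
$\{x:0\in\xi^x_n\}$ has expected size $\E|\xi_n|<\infty$. If it is not empty, it
therefore has a least element. So
\[
\P\big(0\in\xi_{0,n}(\Z)\big)\le\sum_x\P(0\in\xi^x_n\setminus\xi^{x-1}_n)
=\E|\xi^0_n\setminus\xi^{-1}_n|\le C/\sqrt n .
\]

\emph{Proof of \eqref{mom}.} Let $w$ start at the origin. Then $\E\psi(w_s)\le C$
for $s\le n$, and \eqref{dec} gives
\[
\E\sum_{y\in\xi_n}\psi(y)\le\E\psi(w_n)+\sum_{s<n}\E\psi(w_s)\,\eps b_{n-s}\le C .
\]
Hence $\E\max_{y\in\xi_n}|y|^\gamma\le Cn^{\gamma/2}$. The process
$\max_{y\in\xi_s}|y|$ is a submartingale, as one sees by following the primary
arrow from a maximiser. Apply Doob's inequality.

\emph{Proof of \eqref{three}.} Suppose that $|\xi_n|\ge3$. Then either two of the
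sets $B_s$ are nonempty, or one of them has at least two points. In the first
case, the later of the two indices satisfies $|\xi_s|\ge2$. So this case has
probability at most
\[
\sum_{s<n}\P(|\xi_s|\ge2)\,\eps b_{n-s}\le C\eps^2n .
\]
For the second case, put $k=n-s$. By \eqref{law}, and by \eqref{diff} for the fork,
\[
\P(|B_s|\ge2)=\eps\,\P(|\Xi_k\setminus\Xi'_k|\ge2)
\le\eps\sum_{u=1}^{k-1}\P(\tau>u)\,\eps b_{k-u}\le C\eps^2 .
\]
Summing over $s<n$ completes the proof.
\end{proof}

By \eqref{lip} and \eqref{two}, the descendants of two nearby sites soon pass
through a common bottleneck:
\begin{equation}\label{bottle}
\P\big(|\xi^x_n\cup\xi^y_n|\ge2\big)\le C\big(|x-y|/\sqrt n+\eps\sqrt n\big)
\qquad(1\le n\le T\eps^{-2}).
\end{equation}
The second identity in \eqref{dec} determines the drift.

\begin{proposition}[Drift of the extreme descendants]\label{P:drift}
There is a $c>0$ such that, for $1\le n\le c\eps^{-2}$, both $\E\max\xi_n$ and
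$-\E\min\xi_n$ equal
\[
\vs^2\eps n+O\big(\eps\sqrt n+\eps^2n^{3/2}\big).
\]
\end{proposition}

\begin{proof}
Let $\beta_k:=\E(\max\Xi_k-\max\Xi'_k)^+$. By \eqref{dec} and \eqref{law},
$\E\max\xi_n=\eps\sum_{k=1}^n\beta_k$. Apply \eqref{dec} to both arms of the
fork, with terminal time $k$. The terms with $s\ge\tau$ cancel, so
\[
\max\Xi_k-\max\Xi'_k=Y_k-Y'_k+\sum_{1\le s<\tau\wedge k}(J_s-J'_s).
\]
Together with Lemma~\ref{L:rw}, this gives
\[
|\beta_k-\vs^2|\le Ck^{-1/2}+2\sum_{s=1}^{k-1}\P(\tau>s)\,\eps\beta_{k-s}
\le Ck^{-1/2}+C\eps\sqrt k\,\max_{j<k}\beta_j .
\]
If $C\sqrt c\le1/2$, induction shows that $\beta_k\le2(\vs^2+C)$ for
$k\le c\eps^{-2}$. Hence $\beta_k=\vs^2+O(k^{-1/2}+\eps\sqrt k)$, and we sum over
$k$. The statement for the minimum follows by reflecting $a$.
\end{proof}

\section{The lower bound}\label{S:low}

In this section and the next, $\eps\downarrow0$ along a sequence on which
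$S_\eps N_\eps$ converges in law to some $\Ni^*$. We pass to subsequences freely.

\subsection{Greedy paths}

Put $m:=\lceil\eps^{-3/2}\rceil$. All we need of this choice is that
$\eps^{-1}\ll m\ll\eps^{-2}$. The multiples of $m$ are called \emph{block times}.
For $t\in\R$, let $\hat t$ be the largest block time that does not exceed
$t/(\vs^2\eps^2)$.

The \emph{right greedy path} from a site at a block time is defined at successive
block times $v$ by
\[
r(v+m):=\max\xi_{v,v+m}(r(v)).
\]
In between, it follows the lexicographically first route along arrows that joins
the two points. The \emph{left greedy path} is defined in the same way with the
minimum. Greedy paths belong to $N_\eps$, and their positions at a block time $v$
are $\Fi_v$-measurable. Two greedy paths of the same type that meet at a block
time coincide from then on.

For a label $i=(x_i,t_i,c_i)\in\Q^2\times\{-1,+1\}$, let $p^\eps_i$ be the greedy
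path from $(\lfloor x_i/\eps\rfloor,\hat t_i)$, of left type if $c_i=-1$ and of
right type if $c_i=+1$. For rational $s\ge t_i\vee t_j$, let $\tau^\eps_{ij}(s)$
be the first block time $v\ge\hat s$ with $p^\eps_i(v)=p^\eps_j(v)$.

\begin{proposition}[Convergence of greedy paths]\label{P:greedy}
Along a subsequence, the arrow configurations can be coupled so that almost
surely, for all $i,j,s$,
\[
S_\eps N_\eps\to\Ni^*,\qquad S_\eps p^\eps_i\to p_i,\qquad
\vs^2\eps^2\tau^\eps_{ij}(s)\to\tau_{ij}(s):=\inf\{t\ge s:p_i(t)=p_j(t)\},
\]
where the $p_i$ are left-right coalescing Brownian motions with starting points
$(x_i,t_i)$ and drifts $c_i$.
\end{proposition}

\begin{proof}
\textbf{Step 1: drift.} Let $q^\eps_i$ be the process that is reset to
$p^\eps_i(v)$ at each block time $v$ and follows primary arrows in between. It is
adapted to $(\Fi_n)$. Let $X^\eps_i(n)$ be the sum of the increments of the
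primary arrows at the points $(q^\eps_i(u),u)$ with $\hat t_i\le u<n$. This is a
random walk with step law $a$, and
\begin{equation}\label{q}
q^\eps_i(n)=\lfloor x_i/\eps\rfloor+X^\eps_i(n)
+c_i\big(G_1+\dots+G_{\lfloor(n-\hat t_i)/m\rfloor}\big).
\end{equation}
Here the $G_k\ge0$ are independent copies of $\max\xi_m-w_m$ if $c_i=+1$, and of
$w_m-\min\xi_m$ if $c_i=-1$, where $w$ is the web path from the origin. By
Proposition~\ref{P:drift}, $\E G_1=\vs^2\eps m(1+o(1))$. Since $G_1=0$ when
$|\xi_m|=1$, H\"older's inequality, \eqref{mom} and \eqref{two} give
\[
\E G_1^2\le\|2M_m\|_3^2\;\P(|\xi_m|\ge2)^{1/3}=o(m).
\]
So $\eps(G_1+\dots+G_{\hat t/m})$ has mean tending to $t$ and variance tending to
$0$. By monotonicity, it converges to $t$ locally uniformly, in probability.

\smallskip\textbf{Step 2: martingales.} Let $Q^\eps_{ij}(n)$ be the number of
times $u<n$ with $q^\eps_i(u)=q^\eps_j(u)$. Then $X^\eps_i$ and
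$X^\eps_iX^\eps_j-\vs^2Q^\eps_{ij}$ are $(\Fi_n)$-martingales. After diffusive
rescaling, the $X^\eps_i$ are tight by Donsker's theorem, and the $Q^\eps_{ij}$
are tight because their increments are $0$ or $1$. The $S_\eps p^\eps_i$ are
tight because they lie in $S_\eps N_\eps$. The rescaled times $\tau^\eps_{ij}(s)$
take values in the compact space $[-\infty,\infty]$.

By Skorohod's representation theorem, we may assume that all these variables, the
sums in Step 1, and $S_\eps N_\eps$ converge almost surely along a subsequence.
We keep the arrow configurations on the same probability space by sampling them
conditionally on these variables. Write $X_i$, $Q_{ij}$ and $p_i$ for the limits.
Since $q^\eps_i=p^\eps_i$ at block times, \eqref{q} shows that $q^\eps_i$ and
$p^\eps_i$ have the same scaling limit, namely
\[
p_i(t)=x_i+X_i(t)+c_i(t-t_i).
\]
The rescaled walks have bounded $\gamma$-th moments. So, by uniform
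integrability, $X_i$ and $X_iX_j-Q_{ij}$ are martingales in the filtration
generated by all the $X$'s and $Q$'s. Now $Q_{ii}(t)=t-t_i$, and $Q_{ij}$ is
constant on intervals on which $p_i\ne p_j$. This proves conditions (i) and (ii)
of Proposition~\ref{P:mart}.

\smallskip\textbf{Step 3: meeting times.} Write $\tau:=\tau_{ij}(s)$, and let
$\tau^*$ be the limit of $\vs^2\eps^2\tau^\eps_{ij}(s)$. Locally uniform
convergence of the paths gives $\tau^*\ge\tau$. For $\delta\in(0,1)$, let
$\theta_\eps$ be the first block time $v\ge\hat s$ with
$|p^\eps_i(v)-p^\eps_j(v)|\le\delta/\eps$. Apply \eqref{bottle} at this stopping
time, with $n=\hat\delta$. For small $\eps$, it gives
\[
\P\big(\theta_\eps<\infty,\ \tau^\eps_{ij}(s)>\theta_\eps+\hat\delta\big)
\le C\sqrt\delta .
\]
If $\tau<\infty$, then $\theta_\eps\le\hat\tau$ for all small $\eps$. Fatou's lemma
therefore gives $\P(\tau^*>\tau+\delta)\le C\sqrt\delta$. Hence $\tau^*=\tau$
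almost surely. In particular, paths $p_i,p_j$ of the same type coalesce when they
meet, because their discrete approximations do.

\smallskip\textbf{Step 4: order.} Let $c_i=-1$, $c_j=+1$ and $s=t_i\vee t_j$. Put
$D:=p^\eps_i-p^\eps_j$. At the end of a block, $p^\eps_i$ lies weakly to the left
of the web path from its position at the start of the block, and $p^\eps_j$ lies
weakly to the right of the corresponding web path. So \eqref{pos} gives
\[
\E\big[D(v+m)^+\mid\Fi_v\big]\le D(v)^++C
\]
at each block time $v\ge\hat s$. Since $D$ vanishes at $\tau^\eps_{ij}(s)$, for
each $t>s$ we get
\[
\E\big[\eps D(\hat t)^+;\ \tau^\eps_{ij}(s)\le\hat t\,\big]
\le C\eps\,(\hat t-\hat s)/m=O\big(1/(\eps m)\big)\to0 .
\]
By Step 3 and Fatou's lemma, $p_i(t)\le p_j(t)$ almost surely on
$\{\tau_{ij}(s)<t\}$. Taking all rational $t$ completes the proof of condition
(iii), and Proposition~\ref{P:mart} applies.
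\end{proof}

\subsection{Proof of the lower bound}

From now on we work in the coupling of Proposition~\ref{P:greedy}, and $\Ni$
denotes the Brownian net built from the $p_i$ as in Theorem~\ref{T:SS}.

\begin{theorem}[Lower bound]\label{T:low}
Almost surely, $\Ni\subset\Ni^*$.
\end{theorem}

\begin{proof}
Let $t$ be an intersection time of $p_i$ and $p_j$. For rational
$s\in(t_i\vee t_j,t)$ we have $s\le\tau_{ij}(s)\le t$. Letting $s\uparrow t$ and
using Proposition~\ref{P:greedy}, we see that $t$ is a limit of rescaled block
times at which $p^\eps_i$ and $p^\eps_j$ occupy the same site.

Given a path obtained from the $p_i$ by hopping, approximate each of its finitely
many hopping times in this way. For small $\eps$, the approximating times are in
the correct order. Concatenating the greedy paths at these times gives paths in
$N_\eps$ whose rescalings converge to the given path. That path therefore lies in
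the closed set $\Ni^*$.
\end{proof}

\section{The upper bound}\label{S:up}

\subsection{Keeping only two descendants}

\begin{lemma}[Pruning]\label{L:prune}
Let $l,r$ be the greedy paths from the origin. Let $n=n_\eps$ be block times and
$k=k_\eps\ge0$ integers such that $\vs^2\eps^2n\to h>0$ and
$\vs^2\eps^2k\to u\in[0,T]$. If $h$ is small enough, then
\[
\limsup_{\eps\downarrow0}\P\big(\xi_{n+k}\ne\xi_{n,n+k}(\{l(n),r(n)\})\big)
\le C\min\big\{h^{1/2},\ h^{7/6}u^{-1/2}\big\}.
\]
\end{lemma}

\begin{proof}
The event requires $|\xi_n|\ge2$, so the first bound follows from \eqref{two}.
For the second, let $u>0$, $L:=\min\xi_n$ and $R:=\max\xi_n$. We condition on
$\Fi_n$ and use \eqref{lip}.

If $|\xi_n|\le2$, then $\xi_n=\{L,R\}$. Comparing $L$ with $l(n)$ and $R$ with
$r(n)$, we bound the conditional probability by $C(R-r(n)+l(n)-L)/\sqrt k$. If
$|\xi_n|\ge3$, we compare each point of $\xi_n\setminus\{l(n)\}$ with its
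neighbour in $\xi_n$ in the direction of $l(n)$. This bounds the conditional
probability by $C(R-L)/\sqrt k$. So the probability in the lemma is at most
\[
\frac C{\eps\sqrt k}\Big(\eps\,\E\big[R-r(n)+l(n)-L\big]
+\eps\,\E\big[R-L;\ |\xi_n|\ge3\big]\Big).
\]
By Proposition~\ref{P:drift}, $\eps\,\E R=h+O(h^{3/2})+o(1)$, while
$\eps\,\E r(n)=\eps(n/m)\,\E\max\xi_m\to h$. The same holds for $-L$ and $-l(n)$.
The first term in the bracket is thus $O(h^{3/2})+o(1)$. By H\"older's
inequality, \eqref{mom} and \eqref{three}, the second term is at most
\[
\eps\,\|2M_n\|_3\;\P(|\xi_n|\ge3)^{2/3}\le C(\eps^2n)^{1/2+2/3}=O(h^{7/6}).
\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

\begin{proposition}[No additional points]\label{P:points}
Fix rationals $s'<s<t$ and $H>0$. Almost surely, for every $\pi\in\Ni^*$ with
$\sigma_\pi<s'$ and $|\pi(t)|<H$, some path in $\Ni_s$ passes through
$(\pi(t),t)$.
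\end{proposition}

\begin{proof}
Take $\Lambda>2H\vee1$ and a large integer $K$. Put $h:=(t-s)/K$ and $s_k:=s+kh$,
and take a rational $\delta\in(0,h)$. Let
\[
A:=\xi_{\widehat{s'},\hat s}(\Z),\qquad
A_0:=A\cap[-\Lambda/\eps,\Lambda/\eps],\qquad
A_k:=\xi_{\hat s,\hat s_k}(A_0).
\]
By \eqref{dens}, each site lies in $A$ with probability at most $C\eps$. Hence
$\E|A_k|\le C\Lambda$ by \eqref{two}. For $x\in\Z$, let
$\bar x:=\delta\lfloor\eps x/\delta\rfloor$. The greedy paths with labels
$(\bar x,s_k,\pm1)$ start at time $\hat s_k$ from the site
$x':=\lfloor\bar x/\eps\rfloor$, and $|x-x'|\le\delta/\eps+1$.

Let $E_\eps$ be the event that
\begin{itemize}
\item[(a)] no point of $(A\setminus A_0)\times\{\hat s\}$ has a descendant in
$[-H/\eps,H/\eps]$ at time $\hat t$,
\end{itemize}
and that for all $0\le k<K$ and all $x\in A_k$,
\begin{itemize}
\item[(b)] the set $\{x,x'\}\times\{\hat s_k\}$ has only one descendant at time
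$\widehat{s_k+\delta}$;
\item[(c)] every descendant of $(x,\hat s_k)$ at time $\hat t$ descends from the
position at time $\hat s_{k+1}$ of one of the two greedy paths from
$(x,\hat s_k)$.
\end{itemize}
By \eqref{mom} and Markov's inequality, (a) fails with probability at most
$\sum_{|x|>\Lambda/\eps}C\eps\,(\eps|x|)^{-\gamma}\le C\Lambda^{1-\gamma}$. The set
$A_k$ is independent of the arrows from time $\hat s_k$ onwards. We may therefore
bound the failure of (b) and (c) by a union bound over $A_k$, using
\eqref{bottle} and Lemma~\ref{L:prune}. This gives
\begin{align*}
\limsup_{\eps\downarrow0}\P(E_\eps^c)
&\le C\Lambda^{1-\gamma}+C\Lambda K\sqrt\delta
+C\Lambda\Big(h^{1/2}+\sum_{j=1}^{K-1}\frac{h^{7/6}}{\sqrt{jh}}\Big)\\
&\le C\big(\Lambda^{1-\gamma}+\Lambda h^{1/6}+\Lambda K\sqrt\delta\big).
\end{align*}
Choosing $\Lambda$, $K$ and $\delta$ in this order makes the bound arbitrarily
small. So it suffices to prove the conclusion on the event that $E_\eps$ occurs
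for infinitely many $\eps$ in our sequence. We restrict to those $\eps$.

Given $\pi$, choose $\pi^\eps\in N_\eps$ with $S_\eps\pi^\eps\to\pi$. For small
$\eps$, the path $\pi^\eps$ starts before $\widehat{s'}$, and
$|\pi^\eps(\hat t)|\le H/\eps$. So $y_0:=\pi^\eps(\hat s)\in A_0$ by (a). Using
(c) repeatedly, we find $y_k\in A_k$, with $y_K=\pi^\eps(\hat t)$, such that a
greedy path leads from $(y_k,\hat s_k)$ to $(y_{k+1},\hat s_{k+1})$ for each
$k<K$. Let $i_k$ be the label with starting point $(\bar y_k,s_k)$ and with the
type of this path. By (b), $p^\eps_{i_k}$ has merged with this path by time
$\widehat{s_k+\delta}$, so
\begin{equation}\label{link1}
p^\eps_{i_k}(\hat s_{k+1})=y_{k+1}\qquad(0\le k<K).
\end{equation}
Thus $p^\eps_{i_{k-1}}$ passes through $(y_k,\hat s_k)$, and (b) also gives
\begin{equation}\label{link2}
p^\eps_{i_{k-1}}(\widehat{s_k+\delta})=p^\eps_{i_k}(\widehat{s_k+\delta})
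\qquad(1\le k<K).
\end{equation}

The labels depend on $\eps$. However, $i_0$ ranges over a finite set, so it is
constant along a subsequence. Along that subsequence, $\eps y_1$ converges by
\eqref{link1}, so $i_1$ also ranges over a finite set. Continuing in this way, we
find a subsequence along which all the labels are constant. In the limit,
\eqref{link2} says that $s_k+\delta$ is an intersection time of $p_{i_{k-1}}$ and
$p_{i_k}$, and \eqref{link1} gives $p_{i_{K-1}}(t)=\pi(t)$. Hopping at the times
$s_k+\delta$ produces the required path in $\Ni_s$.
\end{proof}

\begin{theorem}[Upper bound]\label{T:up}
Almost surely, $\Ni^*\subset\Ni$.
\end{theorem}

\begin{proof}
Let $\pi\in\Ni^*$. The trivial path with starting time $+\infty$ belongs to
$\Ni$, so assume that $\sigma_\pi<\infty$. Fix a rational $s>\sigma_\pi$. For each
rational $t>s$, the point $(\pi(t),t)$ lies on a path of $\Ni_s$. If $\pi(t)$ is
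finite, this is Proposition~\ref{P:points}. Otherwise it holds because $\Ni_s$
contains the constant paths $\pm\infty$, which are limits of paths $p_i$ with
$t_i=s$ and $x_i\to\pm\infty$.

Since $\Ni_s$ is compact, the union of the graphs of its paths is closed. It
therefore contains the graph of the restriction of $\pi$ to $[s,\infty]$. By
Theorem~\ref{T:SS}(ii), this restriction belongs to $\Ni$. Letting
$s\downarrow\sigma_\pi$ gives $\pi\in\Ni$.
\end{proof}

\section{Tightness}\label{S:tight}

\begin{theorem}[Tightness]\label{T:tight}
For each $T$ and all small $\delta>0$,
\[
\limsup_{\eps\downarrow0}\E\big[\osc_{T,\delta}(S_\eps N_\eps)\big]
\le C\delta^{(\gamma-3)/(2\gamma)} .
\]
Hence, by \eqref{crit}, $S_\eps N_\eps$ is tight along every sequence
$\eps\downarrow0$.
\end{theorem}

\begin{proof}
Put $f(x):=\tanh(\eps x)$ and $U:=(T/\vs^2+1)\eps^{-2}$. For $j\ge0$ with
$2^j\le\eps^{-2}$, let $Z_j$ be the supremum of $|f(\pi(v))-f(\pi(u))|$ over
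\[
u\in2^j\Z\cap[-U,U],\qquad v\in[u,u+3\cdot2^j],\qquad
\pi\in N_\eps\ \text{ with }\ \sigma_\pi\le u-2^j+1 .
\]
There are at most $C\eps^{-2}2^{-j}$ values of $u$. By \eqref{dens}, a given point
$(x,u)$ lies on such a path with probability at most $C2^{-j/2}$, and this event
is independent of the arrows from time $u$ onwards. We bound the supremum in
$Z_j^\gamma$ by a sum over $(x,u)$ and use translation invariance. With
$M:=M_{3\cdot2^j}$, this gives
\[
\E Z_j^\gamma\le C\eps^{-2}2^{-3j/2}\;
\E\sum_{x\in\Z}\big(f(x+M)-f(x-M)\big)^\gamma .
\]
The differences $f(x+M)-f(x-M)$ lie in $[0,2\eps M]$, and their sum over $x$
telescopes to $4M$. So, by \eqref{mom},
\begin{equation}\label{Zj}
\E Z_j^\gamma\le C\eps^{-2}2^{-3j/2}\,\eps^{\gamma-1}\E M^\gamma
\le C\big(\eps2^{j/2}\big)^{\gamma-3}.
\end{equation}

Let $J$ be the least integer with $2^J\ge\delta/(\vs^2\eps^2)+1$. For small
$\delta$ and $\eps$, we have $2^J\le\eps^{-2}$. Let $\pi\in N_\eps$, let
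$u\ge\sigma_\pi$ be an integer, and let $v\in[u,u+2^J]$, with $u,v\in[-U,U]$.
Define $u_j$ as the least multiple of $2^j$ that is at least $u+2^j-1$. Then
\[
u_0=u,\qquad 0<u_{j+1}-u_j<3\cdot2^j,\qquad u_{J+1}\ge v,\qquad
\sigma_\pi\le u_j-2^j+1 .
\]
Splitting $[u,v]$ at the times $u_j$ gives
$|f(\pi(v))-f(\pi(u))|\le Z_0+\dots+Z_J$. A non-integer initial time can be
rounded down at the cost of a factor $2$. Hence, by \eqref{Zj} and since
$\gamma>3$,
\[
\E\big[\osc_{T,\delta}(S_\eps N_\eps)\big]\le2\sum_{j=0}^J\|Z_j\|_\gamma
\le C\big(\eps2^{J/2}\big)^{(\gamma-3)/\gamma}
\le C(\delta+\eps^2)^{(\gamma-3)/(2\gamma)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:tight}, every sequence $\eps\downarrow0$ has a subsequence along
which $S_\eps N_\eps$ converges in law. By Theorems~\ref{T:low} and~\ref{T:up},
the limit is a standard Brownian net.
\end{proof}

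\appendix
\section*{Appendix: Proof of the martingale characterization}
\addcontentsline{toc}{section}{Appendix: Proof of the martingale characterization}

\begin{proof}[Proof of Proposition~\ref{P:mart}]
It suffices to consider finitely many paths. By the occupation times formula
\cite[Corollary VI.1.6]{RY99}, the measure
$\di\langle p_i-p_j\rangle=2\,\di t-2\,\di\langle p_i,p_j\rangle$ does not charge
the set $\{t:p_i(t)=p_j(t)\}$. Together with (ii), this gives
\begin{equation}\label{bracket}
\di\langle p_i,p_j\rangle=1_{\{p_i=p_j\}}\,\di t .\tag{A.1}
\end{equation}

Divide time into stages and the paths into groups as in Section~\ref{S:lr}. By
(iii), paths that have been identified stay together, and each pair stays
ordered. We condition on the past at the start of a stage, call this time $0$,
and show that the evolution up to the end $\theta$ of the stage has the
prescribed law. Induction over the finitely many stages then completes the proof.

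To a single path associate its martingale part. To a pair $l\le r$, with
martingale parts $X^l$ and $X^r$, associate the three martingales
\[
\int1_{\{l<r\}}\di X^l,\qquad\int1_{\{l<r\}}\di X^r,\qquad
\int1_{\{l=r\}}\di X^l=\int1_{\{l=r\}}\di X^r .
\]
By \eqref{bracket}, the last equality holds, and the martingales of all groups,
stopped at $\theta$, are pairwise orthogonal. Knight's theorem
\cite[Theorem V.1.10]{RY99} states that, on an enlarged probability space,
pairwise orthogonal continuous martingales are independent Brownian motions, each
evaluated at the quadratic variation of its martingale. For a pair and
$t\le\theta$, we thus have
\begin{align*}
l(t)&=l(0)+W^{\rm l}(\alpha_t)+W^{\rm s}(t-\alpha_t)-t,\\
r(t)&=r(0)+W^{\rm r}(\alpha_t)+W^{\rm s}(t-\alpha_t)+t,
\end{align*}
where $\alpha_t:=\int_0^t1_{\{l<r\}}\di s$, and where all the Brownian motions,
within and across groups, are independent.

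Put $F(u):=r(0)-l(0)+W^{\rm r}(u)-W^{\rm l}(u)+2u$. Then
\[
r(t)-l(t)=F(\alpha_t)+2(t-\alpha_t)\ge0 ,
\]
and $t-\alpha_t$ increases only when $r=l$. Skorohod's reflection lemma
\cite[Lemma VI.2.1]{RY99} gives
\[
t=\alpha_t+\tfrac12\sup_{u\le\alpha_t}F(u)^- .
\]
The right side is strictly increasing in $\alpha_t$, so this equation determines
$\alpha_t$ from $F$. Up to time $\theta$, each group is therefore a fixed
measurable function of its initial state and its own Brownian motions. The same
reasoning yields the same functions for the independently evolving groups of
Section~\ref{S:lr}, whose pairs solve \eqref{sde}. In both systems, $\theta$ is the
first time at which two groups meet or a new path starts. So the two systems,
stopped at $\theta$, have the same law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arr79} R.~Arratia. \emph{Coalescing Brownian motions on the line}.
Ph.D. thesis, University of Wisconsin, Madison, 1979.

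\bibitem{BMSV06} S.~Belhaouari, T.~Mountford, R.~Sun and G.~Valle. Convergence
results and sharp estimates for the voter model interfaces.
\emph{Electron. J. Probab.} 11 (2006), 768--801.

\bibitem{Bur73} D.~L.~Burkholder. Distribution function inequalities for
martingales. \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{EFS17} A.~Etheridge, N.~Freeman and D.~Straulino. The Brownian net and
selection in the spatial $\Lambda$-Fleming--Viot process.
\emph{Electron. J. Probab.} 22 (2017).

\bibitem{FINR04} L.~R.~G.~Fontes, M.~Isopi, C.~M.~Newman and K.~Ravishankar. The
Brownian web: characterization and convergence. \emph{Ann. Probab.} 32 (2004),
2857--2883.

\bibitem{HW09} C.~Howitt and J.~Warren. Consistent families of Brownian motions
and stochastic flows of kernels. \emph{Ann. Probab.} 37 (2009), 1237--1272.

\bibitem{NRS10} C.~M.~Newman, K.~Ravishankar and E.~Schertzer. Marking $(1,2)$
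points of the Brownian web and applications.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 537--574.

\bibitem{NRS05} C.~M.~Newman, K.~Ravishankar and R.~Sun. Convergence of coalescing
nonsimple random walks to the Brownian web. \emph{Electron. J. Probab.} 10 (2005),
21--60.

\bibitem{RS26} K.~Ravishankar and K.~Saha. Convergence of a drainage network model
with branching to the Brownian net. arXiv:2610.40555, 2026.

\bibitem{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian
Motion}, 3rd ed. Springer, 1999.

\bibitem{SVZ22} R.~Santos, G.~Valle and L.~Zuazn\'abar. On the convergence of the
drainage network with branching. arXiv:2206.04235, 2022.

\bibitem{SSS17} E.~Schertzer, R.~Sun and J.~M.~Swart. The Brownian web, the
Brownian net, and their universality. In \emph{Advances in Disordered Systems,
Random Processes and Some Applications}. Cambridge University Press, 2017.

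\bibitem{SS08} R.~Sun and J.~M.~Swart. The Brownian net. \emph{Ann. Probab.} 36
(2008), 1153--1208.

\bibitem{SSY24} R.~Sun, J.~M.~Swart and J.~Yu. Universality of the Brownian net.
arXiv:2401.09370, 2024.

\bibitem{TW98} B.~T\'oth and W.~Werner. The true self-repelling motion.
\emph{Probab. Theory Related Fields} 111 (1998), 375--452.

\end{thebibliography}

\end{document}
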